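\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\title{\textbf{Minimal models beyond monomial algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Tamaroff's description of the minimal model of a monomial algebra to
algebras with arbitrary relations. For every connected weight graded algebra we
give a closed formula for the minimal model in terms of the minimal resolution
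of the trivial module and a contraction of it. For finite dimensional quiver
algebras the same formula gives a complete minimal model, whose differential
consists of rational series. For every algebra with a Gr\"obner basis, augmented
or not, we give a model on Anick chains whose differential is an explicit sum
over sequences of cuts and rewritings. We show that Tamaroff's conjectural
description of such a differential fails as stated; our formula replaces it.

\medskip
\noindent\textbf{MSC 2020:} 16E05, 16E45, 16S15, 18G15, 18N40.
\end{abstract}

\section{Introduction}

A model of an associative algebra $A$ is a resolution of $A$ by a quasi-free
differential graded (dg) algebra. When $A$ is weight graded and connected it has
a minimal model, whose differential encodes the $A_\infty$-coalgebra structure
of $\Tor^A(\kk,\kk)$. For a monomial algebra, Tamaroff \cite{T} found this
differential: it sends an Anick chain of degree $r$ to the signed sum of its
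\emph{decompositions}, the ways of writing it as a concatenation of chains of
total degree $r-1$. For an algebra with a finite Gr\"obner basis he showed that
this differential can be perturbed into that of a model. He pointed out the lack
of a formula for the perturbation, and conjectured which terms it contains
\cite[\S5.4]{T}.

In this paper we remove the monomial hypothesis in two ways. The first keeps
minimality, and the second keeps the combinatorics of chains.

Let $A$ have augmentation $\eps$ and augmentation ideal $\Ab$. Let
$\cdots\to W_1\ot A\to W_0\ot A\to A$ be a free resolution of the trivial
module, with differential $\delta$ and contracting homotopy $s$. Applying
$\delta$ to the leftmost factor $k$ times, without multiplying, gives
$\delta^{(k)}\colon W_r\to W_{r-k}\ot A^{\ot k}$. In the other direction, for
$a_0,\dots,a_j\in\Ab$ put
\[
 \phi_j(a_0,\dots,a_j)=s(\cdots s(s(a_0)a_1)\cdots a_j)\in W_j\ot A .
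\]
For $0\le i<h$, let $\tau_i\colon A^{\ot h}\to W_i\ot A^{\ot(h-i)}$ be the map
which kills tensors having a factor $1$ and is given on $\Ab^{\ot h}$ by
\begin{equation}\label{eq:tau}
 \tau_i(a_0\ot\cdots\ot a_{h-1})=\sum_{j=i}^{h-1}(-1)^{j-i}
 (\delta^{(j-i)}\ot1)\phi_j(a_0,\dots,a_j)\ot a_{j+1}\ot\cdots\ot a_{h-1}.
\end{equation}
On $W^{\ot k}\ot A^{\ot h}$ we let $\tau_i$ act on the factor $A^{\ot h}$, with
no sign, and we do the same for $\eps$ when $h=1$.

\begin{thmA}
Let $A$ be a connected weight graded algebra. Take its minimal resolution, so
that $W_r=\Tor^A_{r+1}(\kk,\kk)$, and any weight preserving contraction $s$. Then
the tensor algebra $TW$ is a minimal model of $A$ for the differential given on
$w\in W_r$ by
\begin{equation}\label{eq:main}
 dw=\sum_{n}\ \sum_{r_1+\cdots+r_n=r-1}(-1)^{r_1}\,
 \eps\,\tau_{r_n}\cdots\tau_{r_2}\,\delta^{(r-r_1)}(w).
\end{equation}
The same holds for weight graded quiver algebras. After completing $TW$, it
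also holds for every quotient of a path algebra by an admissible ideal.
\end{thmA}

The summand indexed by $(r_1,\dots,r_n)$ lies in $W_{r_1}\ot\cdots\ot W_{r_n}$.
For a monomial algebra with its standard contraction it is, up to the displayed
sign, the sum of the decompositions into chains of these degrees. So Theorem~A
contains the main theorem of \cite{T}, with a correction of sign explained in
Section~\ref{sec:monomial}. In general its only input is the linear data
$(\delta,s)$. One cannot avoid computing $\delta$, since a minimal model
determines the minimal resolution.

Suppose now that $A$ has a Gr\"obner basis, and write a chain as a bar term
$[u_0|\cdots|u_r]$. A \emph{rewriting decomposition} alternately removes a bar
and inserts one. A bar is removed by cutting off an initial chain, or by
rewriting the product of two adjacent entries. A bar is inserted at the only
place where it lengthens the initial chain. The process $\sigma$ produces a list
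of chains $\gamma_1,\dots,\gamma_n$ and a coefficient $\lambda(\sigma)$, which is
a signed product of structure constants of $A$; see Section~\ref{sec:runs}.

\begin{thmB}
Let $A$ be an algebra with a reduced Gr\"obner basis. The basis need not be
finite or homogeneous, and $A$ need not be augmented. Then the free algebra on
the Anick chains is a model of $A$ for the differential
\[
 d\gamma=\sum_{\sigma}\lambda(\sigma)\,\gamma_1\cdots\gamma_n ,
\]
where $\sigma$ runs over the finitely many rewriting decompositions of $\gamma$.
The terms with the same underlying word as $\gamma$ add up to
$\sum(-1)^{|\gamma_1|}\gamma_1\cdots\gamma_n$, summed over the decompositions
of $\gamma$.
\end{thmB}

We also show that the list of terms conjectured in \cite{T} cannot be right for
any choice of perturbation. It can contain terms that do not occur and, if one
only rewrites leftmost occurrences, it can miss terms that must occur.

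Let us place these results among earlier ones. Homotopy transfer
\cite{Markl} expresses the minimal model as a sum over all planar binary trees,
given a homotopy on the bar construction. Formula \eqref{eq:main} has one
iterated composite for each tuple of degrees and uses no such homotopy. Its
shape is that of the right comb, which was found in \cite{T} to be the only
contributing tree for monomial algebras. Other explicit answers are known for
$N$-Koszul \cite{HeLu}, multi-Koszul \cite{Her} and toupie algebras \cite{LX}.
Chuang and King \cite{CK} give explicit, but large, models for arbitrary
presentations. For Gr\"obner bases and convergent rewriting systems, models are
constructed by recursion in \cite{DK,DT,T}, as are the polygraphic resolutions
of \cite{GHM}. Theorem~B is the multiplicative counterpart of the path formulas
for Anick's resolution due to Sk\"oldberg \cite{Sk} and
J\"ollenbeck--Welker \cite{JW}.

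\medskip
Section~\ref{sec:rec} collects background. Theorem~A is proved in
Section~\ref{sec:tor}. Theorem~B is proved in Section~\ref{sec:chains}, where we
also evaluate both formulas for monomial algebras, without using the results of
\cite{T}. Section~\ref{sec:apps} treats Yoneda algebras, rationality and the
conjecture.

\medskip
Throughout, $\kk$ is a field and $S=\kk Q_0$ is a finite product of copies of
$\kk$. Vector spaces are $S$-bimodules, linear maps are bimodule maps, and $\ot$
means $\ot_S$. When dealing with words we take $S=\kk$; for quivers one replaces
words by paths.

\section{Recollections}\label{sec:rec}

\subsection{Models and the bar--cobar construction}

For a graded space $W=\bigoplus_{r\ge0}W_r$, write $TW$ for its tensor algebra
and $\widehat TW$ for the completion of $TW$, degree by degree, with respect to
tensor length. A \emph{model} of $A$ is a quasi-isomorphism of dg algebras
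$(TW,d)\to A$. It is \emph{minimal} if $dW$ has only terms of length at least
two. The Sullivan condition is automatic, because $dW_r$ only involves
generators of degree less than $r$. A \emph{complete model} is defined in the
same way, with $\widehat TW$ and a continuous differential.

For any algebra $A$, let $\Omega$ be the graded algebra generated by multilinear
symbols $[a_0|\cdots|a_n]$ of degree $n\ge0$, with $a_i\in A$. We impose that
$[1]=1$, and that a symbol of positive degree with an entry $1$ is zero. Thus
$\Omega$ is free on the symbols with entries in any complement of $S$ in $A$. It
is a dg algebra for
\begin{equation}\label{eq:cobar}
 \partial[a_0|\cdots|a_n]=\sum_{i=0}^{n-1}(-1)^i\Bigl(
 [a_0|\cdots|a_i][a_{i+1}|\cdots|a_n]-[a_0|\cdots|a_ia_{i+1}|\cdots|a_n]\Bigr).
\end{equation}
We number the bars from $0$, and call the two terms in the $i$th summand the
\emph{cut} and the \emph{fusion} at bar $i$. The rule $[a]\mapsto a$ defines a map
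of dg algebras $\Omega\to A$. If $A$ is augmented, $\Omega$ is its bar--cobar
construction and this map is a quasi-isomorphism \cite[\S2.3]{LV}.

\subsection{Resolutions with a contraction}\label{sec:res}

Let $A=S\oplus\Ab$ be augmented. By a \emph{resolution} we mean an exact complex
of right modules $\cdots\to P_0\to P_{-1}=A\xrightarrow{\eps}S\to0$ with
$P_r=W_r\ot A$. A \emph{contraction} consists of linear maps
$s\colon P_r\to P_{r+1}$ with $\delta s+s\delta=1$ on $P_r$ for $r\ge0$, and
$\delta s=1-\eps$ on $A$. Contractions exist because $S$-bimodules are
semisimple. The resolution is \emph{minimal} if
$\delta W_r\subseteq W_{r-1}\ot\Ab$ for all $r\ge1$, and then
$W_r=\Tor^A_{r+1}(S,S)$.

Put $\phi_{-1}=1\in A$. The maps $\phi_j$ of the introduction form the classical
comparison map from the bar resolution to $P$; see for instance \cite{Lambe}. We
record the signs.

\begin{lemma}\label{lem:phi}
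For $j\ge0$ and $a_0,\dots,a_j\in\Ab$,
\[
 \delta\phi_j(a_0,\dots,a_j)=\phi_{j-1}(a_0,\dots,a_{j-1})a_j
 +\sum_{q=0}^{j-1}(-1)^{j-q}\phi_{j-1}(a_0,\dots,a_qa_{q+1},\dots,a_j).
\]
\end{lemma}

\begin{proof}
For $j=0$ this says $\delta s(a_0)=a_0$. For $j\ge1$, put
$y=\phi_{j-1}(a_0,\dots,a_{j-1})$. The left side is $ya_j-s(\delta(y)a_j)$, and
we substitute the formula for $\delta(y)$ given by induction.
\end{proof}

\subsection{Gr\"obner bases and Anick chains}\label{sec:gb}

Let $A=\kk\langle X\rangle/I$ have a reduced Gr\"obner basis for a well-order on
words compatible with concatenation. Discarding superfluous generators, we
assume that all leading words have length at least two. Every nonzero algebra
has such a presentation. A word is \emph{reducible} if it is divisible by a
leading word, and \emph{normal} otherwise. The normal words form a basis of $A$,
and the normal form of a reducible word is a combination of smaller words. A
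proper divisor of a word is smaller than that word. We write $A'$ for the
monomial algebra whose relations are the leading words.

A \emph{bar term} is a symbol $b=[u_0|\cdots|u_n]$ whose entries are nonempty
normal words; its \emph{word} is $u_0\cdots u_n$. The bar terms freely generate
$\Omega$. We call $b$ a \emph{chain} if $u_0$ is a letter and each $u_{i-1}u_i$
is reducible while all its proper prefixes are normal. These are the $n$-chains
of Anick \cite{Anick}. A chain is determined by its word, and we identify a
letter $x$ with the chain $[x]$.

The following classification is that of Brown's collapsing scheme \cite{Brown};
see also \cite{JW,Sk}. The \emph{index} of $b$ is the largest $j\le n+1$ for which
$[u_0|\cdots|u_{j-1}]$ is a chain, or $0$ if there is none. Suppose that $b$ is
not a chain, so that its index $j$ is at most $n$.
\begin{itemize}
\item If $j\ge1$ and $u_{j-1}u_j$ is normal, $b$ is \emph{collapsible}.
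\item Otherwise $b$ is \emph{redundant}. There is then a unique factorization
$u_j=u'u''$ into nonempty words for which $[u_0|\cdots|u_{j-1}|u']$ is a chain,
and we put
\[
 b^+=[u_0|\cdots|u_{j-1}|u'|u''|u_{j+1}|\cdots|u_n].
\]
\end{itemize}
The map $b\mapsto b^+$ is a bijection from redundant terms of index $j$ to
collapsible terms of index $j+1$. Its inverse is the fusion at bar $j$.

\section{The $A_\infty$-coalgebra structure on a resolution}\label{sec:tor}

Fix an augmented algebra $A$, a resolution $P$ and a contraction $s$. We will
construct a chain map from the augmentation ideal $\overline\Omega$ of $\Omega$
to a twisted module $W\ot\Omega$. This map splits off one generator from the
left, and iterating it produces the model.

\subsection{The twisted module}

For $w\in W_j$ and $0\le i\le j$ we write, omitting sums,
\[
 \delta^{(j-i)}w=w_i\ot t_{i+1}\ot\cdots\ot t_j .
\]
Since $\delta^2=0$, multiplying two adjacent factors $t_q$, $t_{q+1}$ of this
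tensor gives zero. Define an operator $D$ of degree $-1$ on the right
$\Omega$-module $W\ot\Omega$ by
\[
 Dw=\sum_{i=0}^{j-1}(-1)^i\,w_i\ot[t_{i+1}|\cdots|t_j],\qquad
 D(w\ot\omega)=(Dw)\omega+(-1)^jw\ot\partial\omega .
\]

\begin{lemma}\label{lem:DD}
We have $D^2w=0$ for all $w\in W$.
\end{lemma}

\begin{proof}
The fusions vanish. For $i<q<j$, the term
$w_i\ot[t_{i+1}|\cdots|t_q][t_{q+1}|\cdots|t_j]$ occurs twice. It comes from $Dw_q$
with sign $(-1)^{q+i}$, and from a cut with sign $(-1)^{q-i-1}$.
\end{proof}

For $x=w\ot z\in P_j$ and $a_{j+1},\dots,a_n\in A$, where $n\ge j\ge0$, put
\[
 \langle x|a_{j+1}|\cdots|a_n\rangle=\sum_{i=0}^j(-1)^{j-i}\,
 w_i\ot[t_{i+1}|\cdots|t_j|z|a_{j+1}|\cdots|a_n].
\]
We extend this linearly in $x$, and let it be zero for $x\in P_{-1}$.

\begin{lemma}\label{lem:angle}
We have
\begin{multline*}
 D\langle x|a_{j+1}|\cdots|a_n\rangle
 =(-1)^{j-1}\langle\delta x|a_{j+1}|\cdots|a_n\rangle\\
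 +\sum_{q=j}^{n-1}(-1)^q\Bigl(\langle x|a_{j+1}|\cdots|a_q\rangle[a_{q+1}|\cdots|a_n]
 -\langle x|\cdots|a_qa_{q+1}|\cdots|a_n\rangle\Bigr),
\end{multline*}
where for $q=j$ the last term means $\langle xa_{j+1}|a_{j+2}|\cdots|a_n\rangle$.
\end{lemma}

\begin{proof}
Apply $D$ to the summand indexed by $i$. For $i<q\le j$, the cut after $t_q$ has
sign $(-1)^{j+q-i-1}$. It cancels the equal term which comes from $Dw_q$ in the
summand indexed by $q$, and which has sign $(-1)^{j-q+i}$. This accounts for all
the terms coming from the $Dw_q$.

The fusions $t_qt_{q+1}$ vanish. The fusion $t_jz$ occurs for $i<j$, with sign
$(-1)^i$, and these terms add up to
$(-1)^{j-1}\langle\delta x|a_{j+1}|\cdots|a_n\rangle$. Finally, for $q\ge j$ the
bar preceding $a_{q+1}$ has number $q-i$. The cut there has sign
$(-1)^{j-i}(-1)^q$ and the fusion has the opposite sign, which gives the
remaining sum.
\end{proof}

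\subsection{Extracting a generator}

The ideal $\overline\Omega$ is a subcomplex, and it is the free right
$\Omega$-module on the symbols with entries in $\Ab$. Define a map of right
modules $E\colon\overline\Omega\to W\ot\Omega$, of degree zero, on these symbols by
\[
 E[a_0|\cdots|a_n]=\sum_{j=0}^n\langle\phi_j(a_0,\dots,a_j)|a_{j+1}|\cdots|a_n\rangle .
\]
Its component in $W_i\ot\Omega$ is $\tau_i(a_0\ot\cdots\ot a_n)$, with the factors
from $A$ placed inside one symbol.

\begin{prop}\label{prop:E}
We have $DE=E\partial$.
\end{prop}

\begin{proof}
It is enough to check this on $[a_0|\cdots|a_n]$ with all $a_i\in\Ab$. Apply
Lemma~\ref{lem:angle} to each summand, and expand $\delta\phi_j$ by
Lemma~\ref{lem:phi}.

For $j\ge1$, the first term of $\delta\phi_j$ contributes
$(-1)^{j-1}\langle\phi_{j-1}(a_0,\dots,a_{j-1})a_j|a_{j+1}|\cdots|a_n\rangle$.
This cancels the fusion with $q=j-1$ in the summand indexed by $j-1$.

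Now fix $q$. The cuts after $a_q$ come from the summands with $j\le q$, and add up
to $(-1)^qE[a_0|\cdots|a_q]\cdot[a_{q+1}|\cdots|a_n]$. The remaining terms which
contain $a_qa_{q+1}$ come from fusions when $j<q$, and from $\delta\phi_j$ when
$j>q$. All have sign $-(-1)^q$, and together they give
$-(-1)^qE[a_0|\cdots|a_qa_{q+1}|\cdots|a_n]$. Summing over $q$ gives $E$ applied
to \eqref{eq:cobar}.
\end{proof}

Let $d$ be the continuous derivation of $\widehat TW$ defined by
\eqref{eq:main}, with $n\ge1$ and $r_i\ge0$; in particular $dW_0=0$. Define a map
of algebras $\pi\colon\Omega\to\widehat TW$ by
\begin{equation}\label{eq:pi}
 \pi[a_0|\cdots|a_m]=\sum_{n\ge0}\ \sum_{r_1+\cdots+r_n=m}
 \eps\,\tau_{r_n}\cdots\tau_{r_1}(a_0\ot\cdots\ot a_m).
\end{equation}
The term with $n=0$ is present only for $m=0$, and equals $\eps(a_0)$. Thus $\pi$
respects the relations of $\Omega$.

\begin{theorem}\label{thm:general}
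For every augmented algebra, every resolution and every contraction, we have
$d^2=0$ and $d\pi=\pi\partial$.
\end{theorem}

\begin{proof}
Define $\rho\colon W\ot\Omega\to\widehat TW$ by $\rho(w\ot\omega)=w\,\pi(\omega)$.
Separating the first operator applied in \eqref{eq:pi} and in \eqref{eq:main},
we get
\[
 \pi=\rho E\quad\text{on }\overline\Omega,\qquad dw=\rho Dw\quad\text{for }w\in W.
\]
Put $\theta=d\pi-\pi\partial$. The second equation gives
\[
 (d\rho-\rho D)(w\ot\omega)=(-1)^{|w|}w\,\theta(\omega).
\]
The first equation and Proposition~\ref{prop:E} give $\theta=(d\rho-\rho D)E$ on
$\overline\Omega$, and $\theta$ vanishes on $S$. So if all values of $\theta$ have
only terms of length at least $k$, then they have only terms of length at least
$k+1$. Hence $\theta=0$.

It follows that $d\rho=\rho D$, so $d^2w=\rho D^2w=0$ by Lemma~\ref{lem:DD}. Since
$d^2$ is a continuous derivation, it is zero.
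\end{proof}

\subsection{Main theorem}

The following is the precise form of Theorem~A.

\begin{theorem}\label{thm:A}
Let $P$ be the minimal resolution, and suppose one of the following holds.
\begin{enumerate}
\item[\upshape(1)] The algebra $A$ is weight graded, with $S$ in weight zero and
$\Ab$ in positive weights, and $s$ preserves weights. Put $M=TW$.
\item[\upshape(2)] The algebra $A$ is finite dimensional and $\Ab$ is nilpotent.
Put $M=\widehat TW$.
\end{enumerate}
Then \eqref{eq:main} is a differential on $M$ with no linear part. The map of
algebras $\alpha\colon M\to A$ which equals $\delta$ on $W_0$ and vanishes in
positive degrees is a quasi-isomorphism.
\end{theorem}

\begin{proof}
In case (1), $W$ lies in positive weights and all maps preserve weights, so the
sums \eqref{eq:main} and \eqref{eq:pi} are finite. In case (2), $\alpha$ is well
defined because $\Ab$ is nilpotent. In both cases $d^2=0$ by
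Theorem~\ref{thm:general}. The linear part of $d$ is $\pm(1\ot\eps)\delta$, which
is zero by minimality.

Put $\eta(a)=\alpha\pi[a]-a$, which vanishes for $a\in S$. If $a\in\Ab$ and
$s(a)=\sum w\ot a'$, then $\pi[a]=\sum w\,\pi[a']$ and $a=\sum\delta(w)a'$. Hence
$\eta(A)\subseteq\Ab\,\eta(A)$. Since $\bigcap_k\Ab^k=0$, we get
$\alpha\pi[a]=a$. In particular $\alpha$ is onto.

The augmentation ideal $\overline M$ of $M$ equals $W\ot M$; in case (2) this
holds because each $W_r$ is finite dimensional. From $dw=\rho Dw$ and
$\alpha\pi[a]=a$ we obtain
\[
 (1\ot\alpha)\,dw=(-1)^{r-1}\delta w\qquad(w\in W_r,\ r\ge1).
\]
Taking $r=1$ and applying $\delta$ shows that $\alpha d=0$. It follows that
$1\ot\alpha\colon\overline M\to P_{\ge0}$ is a surjective chain map, when $P_r$ is
given the differential $(-1)^{r-1}\delta$.

Let $J=\ker\alpha$, a dg ideal contained in $\overline M$. The kernel of
$1\ot\alpha$ is $WJ$. Therefore
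\[
 J/WJ\cong\ker(P_{\ge0}\to\Ab),
\]
and this complex is acyclic because $P$ is a resolution. The spaces
$W^kJ=\overline M^kJ$ are subcomplexes, and
$W^kJ/W^{k+1}J=W^{\ot k}\ot(J/WJ)$ with differential $\pm1\ot d$. So $J/W^kJ$ is
acyclic for every $k$.

In case (1), $W^kJ$ vanishes in weights less than $k$, so $J$ is acyclic. In case
(2), let $\Ab^N=0$. Then $\overline M^{k+N}\subseteq W^kJ\subseteq\overline M^k$,
so $J=\varprojlim J/W^kJ$. This is the limit of a tower of surjections of acyclic
complexes, and hence is acyclic.
\end{proof}

For a quiver without oriented cycles $W^{\ot n}=0$ for large $n$, so no
completion is needed. Some hypothesis on $A$ is necessary for a minimal model to
exist: the augmented $\kk$-algebra $\kk\times\kk$ has $\Tor_i(\kk,\kk)=0$ for all
$i>0$.

\section{Description of the model on Anick chains}\label{sec:chains}

In this section $A$ is as in Section~\ref{sec:gb}, not necessarily augmented, and
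$W_r$ is the vector space with basis the $r$-chains.

\subsection{Rewriting decompositions}\label{sec:runs}

There are two kinds of \emph{moves} on a bar term $[v_0|\cdots|v_m]$ at a bar $i$.
\begin{itemize}
\item A \emph{cut} is allowed if $[v_0|\cdots|v_i]$ is a chain. It records this
chain, leaves the term $[v_{i+1}|\cdots|v_m]$, and contributes the factor $(-1)^i$.
\item A \emph{fusion} chooses a word $v$ which occurs with coefficient $\mu\ne0$
in the normal form of $v_iv_{i+1}$. It leaves the term
$[v_0|\cdots|v_{i-1}|v|v_{i+2}|\cdots|v_m]$, and contributes the factor
$(-1)^{i+1}\mu$.
\end{itemize}
A \emph{rewriting decomposition} $\sigma$ of a chain $\gamma$ is a finite nonempty
sequence of moves that obeys the following rules.
\begin{enumerate}
\item[\textbf{R1.}] The first move is made on $\gamma$.
\item[\textbf{R2.}] Every move but the last leaves a redundant term $b$, say of
index $j$. This contributes a further factor $(-1)^j$. The next move is made on
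$b^+$, and is not the fusion at bar $j$.
\item[\textbf{R3.}] The last move leaves either a chain, which is then recorded,
or the symbol $[1]$.
\end{enumerate}
We let $\lambda(\sigma)$ be the product of all the factors, and
$\gamma_1,\dots,\gamma_n$ the recorded chains, in order. An empty product of
chains is $1$.

\begin{theorem}\label{thm:B}
Every chain has finitely many rewriting decompositions. The formula
$d\gamma=\sum_\sigma\lambda(\sigma)\gamma_1\cdots\gamma_n$ defines a differential
on $TW$, and the map $\alpha\colon TW\to A$ which sends each letter to its class is
a quasi-isomorphism.
\end{theorem}

We divide $\Omega$ by the pairs of generators in Brown's collapsing scheme.
Cancelling pairs of generators is the usual way to shrink a model \cite{BL}; for
collapsing methods in the polygraphic setting, see \cite{Gui}.

\begin{proof}
Say that a bar term \emph{precedes} another if its word is smaller, or if the
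words agree and its index is larger. This order is well founded, since the index
is bounded by the length of the word.

Let $K\subseteq\Omega$ be the dg ideal generated by $c$ and $\partial c$, for all
collapsible $c$. Let $b$ be redundant of index $j$, and write
$b^+=[v_0|\cdots|v_m]$. In $\partial b^+$ the fusion at bar $j$ is $b$. A cut at a
bar $i>j$ has a collapsible left factor, and a fusion at a bar $i>j+1$ is a
combination of collapsible terms. So, modulo collapsible terms, the relation
$\partial b^+=0$ reads
\begin{equation}\label{eq:rec}
 b=\sum_{i\le j}(-1)^{j+i}[v_0|\cdots|v_i][v_{i+1}|\cdots|v_m]
 +\sum_{\substack{i\le j+1,\ i<m\\ i\ne j}}(-1)^{j+i+1}[v_0|\cdots|v_iv_{i+1}|\cdots|v_m].
\end{equation}
Expand the products in normal words. Then every bar term on the right precedes
$b$. Indeed, cuts give proper divisors of the word of $b$, and fusions of
reducible products give smaller words. A fusion of a normal product can only
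occur at bar $j+1$, and it gives a term of index greater than $j$.

Thus $\Omega/K$ is presented by all bar terms, with one relation for each term
that is not a chain. That relation makes the term either zero or a polynomial in
preceding terms. By well-founded recursion, there is a unique map of algebras
$\pi\colon\Omega\to TW$ which fixes chains and kills $K$. By induction, the chains
generate $\Omega/K$. Hence $\pi$ identifies $\Omega/K$ with $TW$, which acquires
the differential $d\gamma=\pi\partial\gamma$.

The terms of $\partial\gamma$ are the possible first moves, and substituting
\eqref{eq:rec} is rule R2. Each term has finitely many moves and the order is well
founded, so the substitution stops after finitely many steps by K\"onig's lemma.
This proves the finiteness and the formula for $d$. The map $\Omega\to A$ kills
$K$, since collapsible terms have positive degree, and it induces $\alpha$.

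Suppose next that $A$ is monomial. Then $\Omega$ is graded by words, with finite
dimensional components. Consider the endomorphism of the algebra $\Omega$ which
fixes chains and collapsible terms and sends each redundant $b$ to $\partial b^+$.
It is onto by \eqref{eq:rec} and induction, and therefore bijective. So $\Omega$
is free on $W\oplus U$, where $U$ is the acyclic complex with basis the elements
$c$ and $\partial c$ for $c$ collapsible. Multiplication then induces isomorphisms
of complexes
\[
 TW\ot(U\ot TW)^{\ot k}\cong K^k/K^{k+1},
\]
and these complexes are acyclic for $k\ge1$. The filtration by powers of $K$ is
finite for each word, so $K$ is acyclic. Since $\Omega\to A$ is a
quasi-isomorphism, so is $\alpha$.

For general $A$, identify $A$ with $A'$ as vector spaces using normal words, and
write $d'$, $\alpha'$ for the maps belonging to $A'$. The rewriting decompositions
which never fuse a reducible product are exactly those for $A'$. So $d-d'$ and
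$\alpha-\alpha'$ strictly lower the word. Take a nonzero cycle in the cone of
$\alpha$. Its component with the largest word is a cycle in the cone of $\alpha'$,
and hence is the boundary there of an element $y$ with the same word. Subtracting
the boundary of $y$ in the cone of $\alpha$ lowers the largest word. As words are
well ordered, the cycle is a boundary.
\end{proof}

For example, take $A=\kk[x,y,z]$ with leading words $yx$, $zx$, $zy$. The first
moves on the only $2$-chain give
\[
 d[z|y|x]=z[y|x]-[z|y]x-\pi[yz|x]+\pi[z|xy].
\]
The later moves give $\pi[yz|x]=y[z|x]+[y|x]z$ and $\pi[z|xy]=[z|x]y+x[z|y]$. The
six resulting terms are those of the Jacobi identity.

\subsection{The monomial case}\label{sec:monomial}

To finish the proof of Theorem~B we must compute $d'$. So assume that $A$ is
monomial, and let $\pi$ be the projection constructed in the proof of
Theorem~\ref{thm:B}.

Fix a word, and write $(p,q]$ for its subword in positions $p+1,\dots,q$. Let
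$\nu(p)$ be the least $q$ for which $(p,q]$ is reducible. We put $\nu(p)=\infty$ if
there is none, and $\nu(\infty)=\infty$. The function $\nu$ is nondecreasing.
Define
\[
 c_{2k-1}(p)=\nu^k(p),\qquad c_{2k}(p)=\nu^k(p+1)\qquad(k\ge0).
\]
Since $p<p+1<\nu(p)$, the sequence $c_k=c_k(p)$ is nondecreasing in $k$. For
$i\ge0$ and $k\ge-1$ it follows that
\begin{equation}\label{eq:shift}
 c_k(c_i)=c_{k+i+1}\quad\text{if $k$ is odd},\qquad
 c_k(c_i)\ge c_{k+i}\quad\text{for all }k.
\end{equation}
We write a bar term on $(p,q]$ as $(p;b_0,\dots,b_n)$, listing the positions at
which its entries end. Thus $b_n=q$ and, with $b_{-1}=p$, we have
$b_{k-1}<b_k<\nu(b_{k-1})$. The term is a chain if and only if $b_k=c_k(p)$ for
all $k$. So an $r$-chain starts at $p$ if and only if $c_{-1}<c_0<\dots<c_{r+1}$.

Let $\Sigma_n(p,q)\in TW$ be the sum of all products of chains with total degree
$n$ and word $(p,q]$.

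\begin{lemma}\label{lem:vanish}
Let $p<q$.
\begin{enumerate}
\item[\upshape(1)] If $\Sigma_n(p,q)\ne0$, then $q\ge c_n(p)$ and $q>c_{n-1}(p)$.
\item[\upshape(2)] If $b=(p;b_0,\dots,b_n)$ has $b_k<c_k(p)$ for some $k$, then
$\pi(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for a single chain. For a longer product whose first factor has
degree $i$, induction gives $q\ge c_{n-i}(c_i)$ and $q>c_{n-i-1}(c_i)$, and we
apply \eqref{eq:shift}.

In (2), $b$ is not a chain, and we may assume it is redundant, of index $j$. Then
$c_j<b_j$, so $k>j$. In \eqref{eq:rec}, the cut at bar $i$ leaves a term starting
at $c_i$ in which $b_k$ has subscript $k-i$, and $b_k<c_k\le c_{k-i}(c_i)$. The
only fusion that can be nonzero is at bar $j+1$, and there $b_k$ keeps the
subscript $k$. All these terms are killed by $\pi$, by induction.
\end{proof}

Call $(p;b_0,\dots,b_n)$ \emph{balanced} if there is $p'\le\infty$ such that
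\[
 b_{2k-1}=\nu^k(p)<\nu^k(p')\quad\text{for }0\le2k\le n+1,\qquad
 \nu^k(p')\le b_{2k}\quad\text{for }0\le2k<n .
\]

\begin{prop}\label{prop:balanced}
If $b=(p;b_0,\dots,b_n)$ is balanced, then $\pi(b)=\Sigma_n(p,b_n)$.
\end{prop}

\begin{proof}
Put $q=b_n$ and use induction on $q-p$. If $q<c_n$, both sides vanish by
Lemma~\ref{lem:vanish}. So assume $q\ge c_n$. Since $p'\ge p+1$, we then have, for
$0\le k\le n$,
\begin{equation}\label{eq:interlace}
 b_k=c_k\quad(k\text{ odd}),\qquad c_k\le b_k<c_{k+1}\quad(k\text{ even}).
\end{equation}
Let $m\le n$ be maximal such that an $m$-chain starts at $p$, and for $i\le m$ let
$g_i$ be the $i$-chain starting there. There are three cases.
\begin{enumerate}
\item[(a)] $m=n$ and $q=c_n$.
\item[(b)] $m=n$ and $q>c_n$. Then $m$ is even and $b_m>c_m$.
\item[(c)] $m<n$. Then $c_{m+1}=c_{m+2}$, so $m$ is even by \eqref{eq:interlace}.
Hence $b_{m+1}=\nu(c_m)$. As $(b_m,b_{m+1}]$ is normal, we again have $b_m>c_m$.
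\end{enumerate}

\emph{The right side.} We have $\Sigma_n(p,q)=\sum_{i\le m}g_i\Sigma_{n-i}(c_i,q)$.
By Lemma~\ref{lem:vanish}(1) and \eqref{eq:shift}, a nonzero summand with $c_i<q$
requires $q\ge c_{n+1}$ if $n-i$ is odd, and $q>c_n$ if $n-i$ is even. In case (a)
both inequalities fail, so the sum is $g_n$. In cases (b) and (c) we have $c_i<q$
for all $i\le m$, and \eqref{eq:interlace} with $k=n$ rules out every odd $i$.

\emph{The left side.} For $j\le m$ put $b^j=(p;c_0,\dots,c_{j-1},b_j,\dots,b_n)$.
This is a bar term by \eqref{eq:interlace} and the choice of $m$, and $b^0=b$. If
$j<m$ and $b_j=c_j$, then $b^j=b^{j+1}$. If $b_j>c_j$, then $j$ is even and $b^j$
is redundant of index $j$, so \eqref{eq:rec} gives
\[
 \pi(b^j)=\pi(b^{j+1})+\sum_{i\le j}(-1)^ig_i\,\pi(t_{ij}),\qquad
 t_{ij}=(c_i;c_{i+1},\dots,c_j,b_j,\dots,b_n).
\]
For $j=m$ the term $\pi(b^{j+1})$ is to be omitted. Indeed, in case (b) there is no
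bar $m+1$, and in case (c) the fused word $(c_m,b_{m+1}]$ is reducible.

In $t_{ij}$ the position $b_k$ has subscript $k-i$. If $i$ is odd, then
$b_j<c_{j+1}=c_{j-i}(c_i)$. If $i$ is even and $j<m$, then
$b_{j+1}=c_{j+1}<c_{j+2}=c_{j+1-i}(c_i)$. In both situations $\pi(t_{ij})=0$ by
Lemma~\ref{lem:vanish}(2). Thus $\pi(b)=g_n$ in case (a), as required. In cases (b)
and (c),
\[
 \pi(b)=\sum_{i\le m,\ i\text{ even}}g_i\,\pi(t_{im}).
\]

\emph{The inductive step.} It remains to show that $t_{im}$ is balanced for even
$i\le m$. In case (b) we have $t_{im}=(c_i;c_{i+1},\dots,c_n,q)$, and $c_{i+1}$
serves as the auxiliary position, because $c_i<c_{i+1}<\dots<c_{n+1}$.

In case (c) we use $\nu^{i/2}(p')$. Put $h=i/2+k$, and note that
$c_{2h-1}=c_{2h}$ whenever $2h\ge m+2$. For $2h\le n+1$, the position of $t_{im}$
with subscript $2k-1$ is $c_{2h}$ if $2h\le m$, and $b_{2h-1}=c_{2h}$ otherwise. So
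it equals $\nu^k(c_i)$. The inequality $c_{2h}=\nu^h(p+1)<\nu^h(p')$ holds for
$m+2\le2h\le n+1$, since $b$ is balanced. This range is nonempty, so the inequality
also holds for smaller $h$, as $\nu$ is nondecreasing. Finally, for $2h<n$ the
position with subscript $2k$ is either $b_{2h}$ or $c_{2h+1}>b_{2h}$, and so it is
at least $\nu^h(p')$.
\end{proof}

\begin{cor}\label{cor:monomial}
For a monomial algebra, the differential of Theorem~\ref{thm:B} is
$d\gamma=\sum(-1)^{|\gamma_1|}\gamma_1\cdots\gamma_n$, summed over all
decompositions of $\gamma$.
\end{cor}

\begin{proof}
Let $\gamma=(0;c_0,\dots,c_r)$, with initial chains $g_i$. The fusions in
$\partial\gamma$ vanish. The cut at bar $i$ leaves $(c_i;c_{i+1},\dots,c_r)$, which
is balanced with $p'=c_{i+1}$. Hence
$d\gamma=\sum_{i<r}(-1)^ig_i\Sigma_{r-1-i}(c_i,c_r)$.
\end{proof}

This completes the proof of Theorem~B. Corollary~\ref{cor:monomial} is Tamaroff's
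formula, with the signs used in \cite[\S1]{DGT}. The statement in \cite{T} has a
further factor $-(-1)^{\binom{n+1}2}$, which should be dropped. With that factor,
the relations $x_1x_2x_3$ and $x_2x_3x_4x_5$ would give
$d^2\gamma=-2x_1x_2x_3x_4x_5$ for their overlap $\gamma$.

\subsection{Comparison of the two formulas}

For a chain $\gamma$, write $[\gamma|u]$ for the bar term obtained by appending the
entry $u$.

\begin{prop}
Suppose that $A$ is augmented, with $X\subseteq\Ab$. Let $P$ be a resolution on the
chains with a contraction such that $s(x)=[x]\ot1$ for letters $x$, and
\[
 s(\gamma\ot u)=
 \begin{cases}
 [\gamma|u]\ot1&\text{if $[\gamma|u]$ is a chain},\\
 0&\text{if $[\gamma|u]$ is collapsible}.
 \end{cases}
\]
Then \eqref{eq:main} is the differential of Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
Let $[u_0|\cdots|u_n]$ be a chain or a collapsible term, of index $k$. Then
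$\phi_j(u_0,\dots,u_j)$ is $[u_0|\cdots|u_j]\ot1$ for $j<k$, and is zero for
$j\ge k$. Symbols of positive degree with an entry $1$ vanish. So $E$ sends a chain
$\gamma$ to $\gamma\ot1$ and kills collapsible terms. The map \eqref{eq:pi}
therefore fixes chains and, by Theorem~\ref{thm:general}, kills $K$. Hence the two
maps called $\pi$ agree, and both differentials send $\gamma$ to
$\pi\partial\gamma$.
\end{proof}

For a monomial algebra, the minimal resolution is given by
$\delta[\gamma|u]=\gamma\ot u$. Its standard contraction sends $\gamma\ot uv$ to
$[\gamma|u]\ot v$ when $[\gamma|u]$ is a chain, and kills the other basis elements;
here $\gamma$ may be empty. This contraction satisfies the hypothesis above. So
Theorem~A also specializes, term by term, to Corollary~\ref{cor:monomial}.

\section{Some applications}\label{sec:apps}

\subsection{Yoneda algebras and rationality}

After dualizing, no grading or finiteness hypothesis is needed. We describe
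$A_\infty$-algebras by their operations on the suspension.

\begin{cor}
Let $A$ be any augmented $\kk$-algebra, with any resolution $P$ and contraction
$s$. The transposes of the components of \eqref{eq:main} make
$\hom_A(P_{\ge0},\kk)$ an $A_\infty$-algebra, quasi-isomorphic to the dual of the
reduced bar construction of $A$. If $P$ is minimal, this is the canonical
$A_\infty$-structure on $\Ext^{>0}_A(\kk,\kk)$.
\end{cor}

\begin{proof}
In each arity, $d^2=0$ transposes to a Stasheff identity, and $d\pi=\pi\partial$
transposes to the identity defining an $A_\infty$-morphism. The linear part of
$\pi$ is $(1\ot\eps)\phi$. By Lemma~\ref{lem:phi}, $\phi$ is, up to signs, a map of
free resolutions of $\kk$ lifting the identity. So this linear part is a homotopy
equivalence.
\end{proof}

A noncommutative series is \emph{rational} if it is obtained from polynomials by
sums, products and the operation $f\mapsto(1-f)^{-1}$ on series without constant
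term. Because \eqref{eq:main} iterates linear operators, it has the following
consequence.

\begin{cor}
Let $A$ be a quotient of a path algebra by an admissible ideal. In the complete
minimal model of Theorem~\ref{thm:A}, the differential of every generator is a
rational series.
\end{cor}

\begin{proof}
Choose a basis of $W$ adapted to degrees and to pairs of vertices, and let
$w\in W_r$. For a basis element $v\in W_i$ with $i<r$, let $\tau_v$ be the
coefficient of $v$ in $\tau_i$, taken to be zero on $A^{\ot h}$ for $h\le i$. It is
an endomorphism of the finite dimensional space $V=\bigoplus_{h=1}^rA^{\ot h}$. By
\eqref{eq:main}, the coefficient of $v_1\cdots v_n$ in $dw$ is
$\ell(\tau_{v_n}\cdots\tau_{v_2}\xi_{v_1})$, for a fixed linear form $\ell$ on $V$
and fixed vectors $\xi_v\in V$. A series in finitely many variables with such a
finite dimensional linear representation is rational, by Sch\"utzenberger's theorem
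\cite[Chapter~1]{BR}.
\end{proof}

For example, take $A=\kk[x]/(x^3)$ with $\delta u=x+x^2$ and $\delta w=u\ot x^2$.
Choose $s(x)=u\ot(1-x)$ and $s(x^2)=u\ot x$. Then $\pi[x]=u(1-\pi[x])$, and
$dw=u^3(1+u)^{-1}$. Here a better choice gives a polynomial. We do not know whether
every quotient of a path algebra by an admissible ideal has a minimal model that
needs no completion.

\subsection{Tamaroff's conjecture}

The conjecture in \cite[\S5.4]{T} predicts the monomials of $d\gamma$ for an
$r$-chain $\gamma$. They should be the products of chains of total degree $r-1$
whose word is that of $\gamma$, or is met while rewriting it, from the left, to
normal form. This can be read as allowing only the leftmost occurrence of a leading
word to be rewritten, or as allowing any occurrence.

Under the second reading, Theorem~B shows that every monomial which occurs is on
the predicted list. The existence of some model with this property also follows
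from \cite[Theorem~4.1]{DT}. We now show that the list is not exact under either
reading, whichever perturbation is chosen.

Call a model on the chains \emph{adapted} if it sends each letter to its class, and
the differential of each $1$-chain has the word of that chain as its leading word.
The models of \cite[\S5.4]{T} and of Theorem~B are adapted. We use the
degree-lexicographic order.

\begin{prop}
\leavevmode
\begin{enumerate}
\item[\upshape(1)] Let $A=\kk\langle a,b,c,e\rangle/(ab-ae,\ bc^2-ec^2,\ aec)$, with
$a>b>e>c$. In no adapted model are the monomials of $d[a|b|c^2]$ the predicted
ones, under either reading.
\item[\upshape(2)] Let $A=\kk[x,y,z]$, with $z>y>x$. In any adapted model, if
$d[z|y|x]$ contains the decomposition $z[y|x]$, then it contains a monomial which
leftmost rewriting does not predict.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The only overlap is $abc^2$, and both ways of rewriting it give $aec^2$. So the
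relations form a reduced Gr\"obner basis. Under either reading the predicted
monomials are $[a|b]c^2$, $a[b|c^2]$ and $[a|ec]c$.

Let $\chi$ be the character of the free algebra which sends every letter to $1$. An
element of $I$ with leading word smaller than $aec$ reduces to zero using only the
first two relations, so $\chi$ kills it. Hence $\chi$ kills $d[a|b]$ and
$d[b|c^2]$. It does not kill $d[a|ec]$, which is a nonzero multiple of $aec$ plus
such an element. So no cycle in the span of the three predicted monomials involves
$[a|ec]c$.

(2) Leftmost rewriting gives $zyx\to yzx\to yxz\to xyz$. It predicts the monomials
$z[y|x]$, $[z|y]x$, $y[z|x]$ and $[y|x]z$. As $yx$ is the smallest reducible word,
$d[y|x]$ is a nonzero multiple of $yx-xy$. So the word $zxy$ occurs in the
differential of the first monomial. It does not occur in the differentials of the
other three, whose words respectively end in $x$, begin with $y$ and end in $z$.
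Thus no cycle in the span of these four monomials involves $z[y|x]$.
\end{proof}

\end{document}
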